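\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Sl}{\mathsf{S}}
\newcommand{\Ra}{\mathsf{R}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ed}{\operatorname{Ed}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bess}{\operatorname{Bess}}
\newcommand{\ram}{\operatorname{Ram}}
\newcommand{\pois}{\operatorname{Pois}}
\newcommand{\lie}{\operatorname{Lie}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}{Question}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
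  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Algebras of slopes and Hopf operads of compatible Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  All relations between the slopes determined by $n$ points, in a space
  or superspace of any dimension, are shown to follow from relations on
  three and four points. This proves Martin's conjecture on the slope
  variety, and leads to a proof of Chapoton's conjecture on the
  Ramanujan operad, extended to any number of even and odd Poisson
  brackets. The algebras of slopes are identified with algebras of
  logarithmic tensors on $\Mbar_{0,n+1}$, and their Hilbert series are
  computed.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This article is about the algebraic relations between the slopes of the
lines joining finitely many points, and about their role in the theory
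of Hopf operads.

The algebras dual to the Gerstenhaber operad are generated by the forms
$d\log(x_i-x_j)$, and Arnold \cite{arnold} presented them by relations
on three points. Chapoton looked for a similar picture for his Bessel
operad \cite{bessel}. He found a cubic relation with twelve terms in its
dual algebras, and some evidence of a link with differential forms. He
then introduced the Ramanujan operad $\ram$, which contains the Poisson
and Bessel operads, and conjectured a presentation of its dual algebras
\cite{ram}. We show that such a picture exists for any number of
compatible brackets, and that it comes from a theorem on slopes.

Let $W$ be a super vector space of finite dimension. Take points indexed
by a finite set $I$, the point $i$ having an abscissa $x_i$ and an
ordinate $w_i$ depending linearly on $w\in W$. The \textit{algebra of
slopes} $\Sl_W(I)$ is generated by the quotients
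$w_{i,j}=(w_i-w_j)/(x_i-x_j)$. Our main result, Theorem \ref{main},
states that its relations are generated by
\begin{align}
  \label{three}
  \sum_{\sigma\in\Sg\{i,j,k\}}\sgn(\sigma)\,
  w_{\sigma i,\sigma j}\,w'_{\sigma j,\sigma k}&=0,\\
  \label{four}
  \sum_{\sigma\in\Sg\{i,j,k,\ell\}}\sgn(\sigma)\,
  w_{\sigma i,\sigma j}\,w'_{\sigma j,\sigma k}\,
  w''_{\sigma k,\sigma \ell}&=0.
\end{align}
If $W$ is an odd line, one can take $w_i=dx_i$, and this is Arnold's
presentation. If $W$ is an even line, $\Sl_W(I)$ is the coordinate ring
of the variety of slopes of $n=|I|$ points in the plane. Martin
\cite{martin} gave a Gr\"obner basis of its ideal, with elements of all
degrees from $3$ to $n-1$, and conjectured that the cubics generate this
ideal. This was known for $n\leq 9$, see also \cite{enkosky,kvy}.
Theorem \ref{main} proves it for all $n$. For real points in higher
dimension, Sinha \cite{sinha} had obtained a set-theoretic description
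by conditions on three and four points.

Up to signs, the part of $\Sl_W(I)$ spanned by forests is dual to an
operad of compatible Poisson brackets (Theorem \ref{duality}). This gives
a presentation of the dual algebras of all these operads, together with
a faithful model by differential forms. Chapoton's conjecture on $\ram$
is the case of one even and one odd bracket. The case of two even
brackets is due to Bershtein, Dotsenko and Khoroshkin \cite{bdk}, whose
pairing between graphs and binary trees is used here. For one odd
bracket, the embedding of the operad in an operad of graphs is, up to
suspension, in \cite{bl,agkt}.

The whole algebra $\Sl_W(I)$ is an algebra of logarithmic tensors on the
moduli space $\Mbar_{0,n+1}$, and the tensor powers of the logarithmic
cotangent bundle have no higher cohomology (Theorem \ref{sections}).
Such vanishing was known for exterior powers and for some line bundles
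\cite{kt,eur,efl,liu}. It follows that the varieties of slopes have
rational singularities in every dimension. In the plane, their
Cohen-Macaulay property and Hilbert series are due to Martin.

Section 1 contains the main argument, an induction on the number of
points in a larger family of algebras built from Cauchy matrices. The
presentation and the Hilbert series of the algebras of slopes are
deduced in Section 2. Section 3 deals with Hopf operads, and Section 4
with moduli spaces.

\section{The Cauchy algebras}

The ground field is $\QQ$. The results extend to any field of
characteristic zero by extension of scalars.

\subsection{Definition and first relations}

Let $I$ and $A$ be finite sets, whose elements are called
\textit{points} and \textit{rows}. Let $U(I,A)$ be the polynomial ring in
variables $u_{a,i}$ for $a\in A$ and $i\in I$. It is graded by the
multidegree $m\in\NN^A$, where $m_a$ is the degree in the variables of
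row $a$. The \textit{evaluation} is the morphism to rational functions
in independent variables $z_a$, $x_i$ defined by
\begin{equation*}
  \ev(u_{a,i})=\frac{1}{z_a-x_i}.
\end{equation*}
Let $P(I,A)$ be the ideal spanned by the multihomogeneous polynomials
whose evaluation is zero. The \textit{Cauchy algebra} is
$C(I,A)=U(I,A)/P(I,A)$.

Relations will be written by means of anticommuting variables
$\theta_i$, $i\in I$. For distinct rows $a_1,\dots,a_r$, put
\begin{align*}
  e_{a_1\dots a_r}&=\sum_{i\in I}\theta_i\,u_{a_1,i}\cdots u_{a_r,i},\\
  [a_1\dots a_r]&=e_{a_1}\,e_{a_1a_2}\,e_{a_2a_3}\cdots
  e_{a_{r-1}a_r}\,e_{a_r}.
\end{align*}
In this section, the letters $a,b,c,d$ denote distinct rows. As the
elements $e$ anticommute, one has
\begin{equation}
  \label{reversal}
  [ba]=-[ab],\qquad [cba]=[abc],\qquad [dcba]=[abcd].
\end{equation}
The \textit{coefficients} of such an expression are those of the
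monomials in the $\theta_i$. Let $J(I,A)$ be the ideal of $U(I,A)$
generated by the coefficients of all the $[ab]$ and all the $[abc]$. Each
generator has degree $2$ in each row that it involves.

\begin{lemma}
  \label{inclusion}
  One has $J(I,A)\subset P(I,A)$.
\end{lemma}
\begin{proof}
  After evaluation, $e_{ab}=(e_a-e_b)/(z_b-z_a)$. So the $r+1$ factors
  of $[a_1\dots a_r]$ become linear combinations of
  $e_{a_1},\dots,e_{a_r}$, and their product vanishes.
\end{proof}

\subsection{Relations on four and five points}

Consider the even $U(I,A)$-linear derivations
\begin{equation*}
  \delta_c=\sum_i u_{c,i}\,\theta_i\frac{\partial}{\partial\theta_i},
  \qquad
  \delta_{cd}=\sum_i u_{c,i}u_{d,i}\,
  \theta_i\frac{\partial}{\partial\theta_i}.
\end{equation*}
They act on the elements $e$ by adding indices, for instance
$\delta_c e_{ab}=e_{abc}$. They preserve the property of having all
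coefficients in a given ideal.

\begin{lemma}
  \label{fourpoints}
  Modulo the coefficients of the brackets with two letters, the product
  $e_{abc}e_ae_be_c$ vanishes and $[abc]$ is symmetric in $a,b,c$.
\end{lemma}
\begin{proof}
  The relation $\delta_c[ab]\equiv 0$ reads
  \begin{equation}
    \label{basic}
    e_{abc}e_ae_b\equiv e_ae_{ab}e_{bc}-e_be_{ab}e_{ac}.
  \end{equation}
  Hence $e_{abc}e_ae_be_c\equiv[abc]-[bac]$. The left side is invariant
  under cyclic permutations of $a,b,c$, and the cyclic sum of the right
  side is zero by (\ref{reversal}). So both sides vanish. Together with
  (\ref{reversal}), this gives the symmetry.
\end{proof}

\begin{lemma}
  \label{fivepoints}
  The coefficients of $[abcd]$ belong to $J(I,A)$.
\end{lemma}
\begin{proof}
  Congruences are modulo $J(I,A)$, and hold for all orderings of the
  four letters. Put $\langle abcd\rangle=e_{abc}e_ae_be_{cd}e_d$.
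  Multiplying (\ref{basic}) by $e_{cd}e_d$ gives
  \begin{equation}
    \label{fork}
    \langle abcd\rangle\equiv[abcd]-[bacd].
  \end{equation}
  Next, one has
  \begin{equation*}
    0\equiv(\delta_d[abc])\,e_d
    =[dabc]+\langle dabc\rangle+\langle dcba\rangle+[abcd].
  \end{equation*}
  By (\ref{fork}) and (\ref{reversal}), this becomes
  \begin{equation}
    \label{paths}
    2[abcd]+2[dabc]\equiv[abdc]+[adbc].
  \end{equation}

  Let the Klein group act on the four letters. The orbit of the word
  $abcd$ consists of $abcd$, $badc$, $cdab$ and $dcba$. Let $g(abcd)$ be
  the class of $[abcd]$ minus its average over this orbit. Then $g$ also
  satisfies (\ref{paths}) and is invariant under reversal. As its sum
  over an orbit is zero, $g(badc)=g(cdab)=-g(abcd)$. Relation
  (\ref{paths}) for the words $abcd$ and $dabc$ gives
  \begin{align*}
    2g(abcd)+2g(dabc)&=g(abdc)+g(adbc),\\
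    2g(dabc)+2g(cdab)&=g(dacb)+g(dcab).
  \end{align*}
  The sum of these equations is $4g(dabc)=0$. So the class of $[abcd]$ is
  invariant under the Klein group. By (\ref{fork}), so is the class of
  $\langle abcd\rangle$.

  Let now $\Sigma=e_{abcd}e_ae_be_ce_d$. Using Lemma \ref{fourpoints}
  for the second line, one has
  \begin{align*}
    0&\equiv(\delta_{cd}[ab])\,e_ce_d
    =\langle cdab\rangle-\Sigma+\langle dcba\rangle,\\
    0&\equiv\delta_d(e_{abc}e_ae_be_c)\,e_d
    =\Sigma+\langle bcad\rangle+\langle cabd\rangle+\langle abcd\rangle.
  \end{align*}
  The first line gives $\langle abcd\rangle\equiv\Sigma/2$. Since
  $\Sigma$ is invariant under cyclic permutations of $a,b,c$, the second
  gives $5\Sigma/2\equiv0$. Therefore $[abcd]\equiv[bacd]$, and the class
  of $[abcd]$ only depends on the matching $ab|cd$. Relation
  (\ref{paths}) now says that the classes of any two of the three
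  matchings have sum zero. Hence all three vanish.
\end{proof}

\subsection{Removing a point}

Write $I=I'\sqcup\{p\}$. The \textit{height} of a polynomial is its
total degree in the variables $u_{a,p}$, and its \textit{leading part} is
its component of maximal height. The leading parts of the elements of
$J(I,A)$ span a multihomogeneous ideal $N$, which contains $J(I',A)$.

For $B\subset A$, put $A/B=(A\setminus B)\sqcup\{\star\}$. The
\textit{merging map}
\begin{equation*}
  \mu_B:U(I',A)\longrightarrow U(I',A/B)
\end{equation*}
replaces each row of $B$ by $\star$. Let $\varepsilon\leq m$ be two
multidegrees and let $B$ be the support of $\varepsilon$. Then $\mu_B$
maps $U(I',A)_{m-\varepsilon}$ onto $U(I',A/B)_{m/\varepsilon}$, where
the multidegree $m/\varepsilon$ has the entry $m_c$ at $c\notin B$ and
the entry $\sum_{a\in B}(m_a-\varepsilon_a)$ at $\star$. Put
$u_p^\varepsilon=\prod_a u_{a,p}^{\varepsilon_a}$.

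\begin{prop}
  \label{lifting}
  Let $f\in U(I',A)_{m-\varepsilon}$. If $\mu_B(f)\in J(I',A/B)$, then
  $u_p^\varepsilon f\in N$.
\end{prop}
\begin{proof}
  Put $\tau_{ab}=u_{a,p}u_{b,p}$. For $r=2,3,4$, the coefficients of
  $[a_1\dots a_r]$ are in $J(I,A)$, by definition or by Lemma
  \ref{fivepoints}. The terms containing $\theta_p$ have height at most
  $2$. Their part of height $2$ gives
  \begin{equation}
    \label{leading}
    \sum_{j=1}^{r-1}(-1)^j\,\tau_{a_ja_{j+1}}\;
    e_{a_1}\cdots\widehat{e}_{a_ja_{j+1}}\cdots e_{a_r}\equiv0\pmod N,
  \end{equation}
  where the hat marks an omitted factor of $[a_1\dots a_r]$. Here and
  in the rest of the proof, the elements $e$ and the brackets are formed
  on $I'$.

  For $r=2$, this says that $N$ contains the elements
  \begin{equation}
    \label{minors}
    \tau_{ab}\,(u_{a,i}u_{b,j}-u_{a,j}u_{b,i}),\qquad i,j\in I'.
  \end{equation}
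  Two monomials of the same multidegree with the same image under $\mu_B$
  are linked by exchanges $u_{a,i}u_{b,j}\to u_{a,j}u_{b,i}$ with
  $a,b\in B$. So the proposition holds when $\mu_B(f)=0$.

  Let $g\in U(I',A/\{a,b\})$ be of degree $2$ in the row $\star$, and let
  $\tilde g$ be a preimage of degree $1$ in each of $a$ and $b$. By
  (\ref{minors}), the class of $\tau_{ab}\tilde g$ modulo $N$ only depends
  on $g$. Denote it by $\tau_{ab}\,g$. We claim that it is zero whenever
  $g$ is a generator of $J(I',A/\{a,b\})$ involving $\star$.

  For $r=3$, formula (\ref{leading}) gives
  \begin{equation*}
    \tau_{ab}[\star c]+\tau_{bc}[\star a]=0.
  \end{equation*}
  So any two of $\tau_{ab}[\star c]$, $\tau_{bc}[\star a]$ and
  $\tau_{ac}[\star b]$ have sum zero, and all three vanish. As the
  coefficients of $[cd]$ are also in $N$, Lemma \ref{fourpoints} then
  shows that $\beta_{ab}=\tau_{ab}[\star cd]$ does not depend on the order
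  of $\star,c,d$ in the bracket. For $r=4$, formula (\ref{leading}) gives
  \begin{equation*}
    \beta_{bc}=\beta_{ab}+\beta_{cd},
  \end{equation*}
  for every ordering of four given rows. Exchanging $a$ and $b$ yields
  $\beta_{ac}=\beta_{bc}$. So the six classes $\beta$ are equal, and
  hence zero. The claim is proved.

  It remains to lift a product $gh$ of multidegree $m/\varepsilon$, where
  $g$ is a generator of $J(I',A/B)$ and $h$ is a monomial, to some $f$ of
  multidegree $m-\varepsilon$ with $u_p^\varepsilon f\in N$. Choose a
  multihomogeneous preimage $\tilde g$ of $g$ of multidegree at most
  $m-\varepsilon$, and a monomial $\tilde h$ over $h$ of the
  complementary multidegree. Take $f=\tilde g\tilde h$. If $\tilde g$
  involves at most one row of $B$, it is a generator of $J(I',A)$.
  Otherwise it has degree $1$ in two rows $a,b$ of $B$. Then $\tau_{ab}$
  divides $u_p^\varepsilon$ and the claim applies.
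\end{proof}

\subsection{Presentation of $C(I,A)$}

\begin{theo}
  \label{cauchy}
  One has $P(I,A)=J(I,A)$. Moreover, if $I=I'\sqcup\{p\}$, the filtration
  by height satisfies
  \begin{equation}
    \label{recursion}
    \operatorname{gr}C(I,A)_m\simeq\bigoplus_{\varepsilon\leq m}
    C(I',A/\operatorname{supp}\varepsilon)_{m/\varepsilon},
  \end{equation}
  compatibly with the permutations of $A$ which preserve $m$.
\end{theo}
\begin{proof}
  The proof is by induction on $|I|$, for all $A$ at once. There is
  nothing to prove if $I$ is empty. Let $N'_m$ be the span of the products
  $u_p^\varepsilon f$, where $f\in U(I',A)_{m-\varepsilon}$ and
  $\mu_B(f)\in P(I',A/B)$ for $B=\operatorname{supp}\varepsilon$. By
  induction and Proposition \ref{lifting}, one has $N'_m\subset N_m$.

  Let $f=\sum_\eta u_p^\eta f_\eta$ be a nonzero element of $P(I,A)_m$,
  with $f_\eta\in U(I',A)$. Let $\varepsilon$ index a term of maximal
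  height and let $B$ be its support. Expand $\ev(f)$ as a Laurent series
  in the variables $z_a-x_p$ for $a\in B$, and take the coefficient of
  $\prod_{a\in B}(z_a-x_p)^{-\varepsilon_a}$. The functions $\ev(f_\eta)$
  have no poles in these variables. So the term $\eta$ can only contribute
  if $\eta\geq\varepsilon$, which forces $\eta=\varepsilon$. The
  coefficient is therefore $\ev(\mu_B(f_\varepsilon))$, with $x_p$ in the
  role of $z_\star$. It must vanish, and so the leading part of $f$ belongs
  to $N'_m$.

  By Lemma \ref{inclusion}, the leading parts of $J(I,A)_m$ and those of
  $P(I,A)_m$ thus both span $N'_m$. These two spaces are then equal, by
  induction on the height. Finally, the quotient $U(I,A)_m/N'_m$ is
  identified with the right side of (\ref{recursion}) by the merging maps.
\end{proof}

\section{Algebras of slopes}

In this section, Theorem \ref{cauchy} is applied in multidegree
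$(2,\dots,2)$.

Super vector spaces have finite dimension, and commutativity is
understood with the Koszul sign rule. For a super vector space $W$ and an
$\Sg_k$-module $M$, put $M\langle W\rangle=(M\otimes W^{\otimes
k})_{\Sg_k}$. This is an exact functor of $M$.

\subsection{Presentation of $\Sl_W(I)$}

Let $(u_i)_{i\in I}$ be the basis of $\QQ^I$. For $w\in W$, write
$w_i=u_i\otimes w$. Then $\Sl_W(I)$ is the $\QQ$-subalgebra of
$\QQ(x)\otimes\Sym(\QQ^I\otimes W)$ generated by the slopes
\begin{equation*}
  w_{i,j}=\frac{w_i-w_j}{x_i-x_j},\qquad w\in W,\quad i\neq j.
\end{equation*}

\begin{theo}
  \label{main}
  The algebra $\Sl_W(I)$ is the commutative algebra generated by symbols
  $w_{i,j}=w_{j,i}$, linear in $w$ and of the parity of $w$, subject to
  (\ref{three}) and (\ref{four}) for all $w,w',w''\in W$ and all distinct
  indices in $I$. Modulo (\ref{three}), the left side of (\ref{four}) is
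  symmetric in $w,w',w''$ in the graded sense.
\end{theo}
\begin{proof}
  Let $\Ed\subset\Sym^2\QQ^I$ be spanned by the $u_iu_j$ with $i\neq j$.
  In degree $k$, the free commutative algebra on the symbols is
  $\Ed^{\otimes k}\langle W\rangle$. Its map to $\Sl_W(I)$ is obtained by
  applying $\langle W\rangle$ to the map
  \begin{equation}
    \label{slopemap}
    \Ed^{\otimes k}\longrightarrow\QQ(x)\otimes(\QQ^I)^{\otimes k}
  \end{equation}
  which replaces each factor $u_iu_j$ by $(u_i-u_j)/(x_i-x_j)$.

  Take $A=\{1,\dots,k\}$, so that $\Ed^{\otimes k}\subset
  U(I,A)_{(2,\dots,2)}$. The target of (\ref{slopemap}) embeds in
  $\QQ(x,z)$, by sending $u_i$ in the factor $a$ to $1/(z_a-x_i)$. Since
  \begin{equation}
    \label{partial}
    \frac{1}{x_i-x_j}\Big(\frac{1}{z-x_i}-\frac{1}{z-x_j}\Big)
    =\frac{1}{(z-x_i)(z-x_j)},
  \end{equation}
  the map (\ref{slopemap}) becomes the evaluation. By Theorem
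  \ref{cauchy}, its kernel is $\Ed^{\otimes k}\cap J(I,A)$.

  Now $J(I,A)_{(2,\dots,2)}$ is spanned by the products of a generator
  with a monomial in the other rows, and no generator contains a square
  $u_{a,i}^2$. So the kernel is spanned by those products in which the
  monomial contains no square. Applying $\langle W\rangle$, one gets the
  degree $k$ part of the ideal generated by (\ref{three}) and
  (\ref{four}). The last assertion follows in the same way from Lemma
  \ref{fourpoints}.
\end{proof}

If $W$ is an odd line, (\ref{four}) is thus a consequence of
(\ref{three}), which is Arnold's relation. If $W$ is an even line,
(\ref{three}) is trivial and (\ref{four}) is twice a cubic with twelve
terms. Being the only cubic relation on four points up to a scalar, it
is proportional to the tree polynomial of the complete graph $K_4$ in
\cite{martin}. This proves Martin's conjecture.

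\begin{coro}
  The ideal of all polynomial relations between the slopes of the lines
  joining $n$ points in the plane is generated by the $\binom n4$ cubics
  attached to the subsets of four points.
\end{coro}

\subsection{Explicit formula for the Hilbert series}

Choose a homogeneous basis of $W$, and grade $\Sl_W(I)$ by the number of
occurrences of each basis vector, recorded by a variable $s_\alpha$. Let
$H_n$ be the Hilbert series of $\Sl_W(I)$ for $|I|=n$. Put
\begin{equation*}
  F(q)=\sum_{k\geq0}F_k\,q^k=
  \frac{\prod_{\alpha\text{ odd}}(1+s_\alpha q)}
  {\prod_{\alpha\text{ even}}(1-s_\alpha q)},
  \qquad
  \frac{1}{F(1+t)}=\sum_{m\geq0}\gamma_m\,t^m,
\end{equation*}
so that $F_k$ is the Hilbert series of $\Sym^kW$. The next formula is
analogous to the inversion formula of Kaufmann, Manin and Zagier for
higher Weil-Petersson volumes \cite{kmz}.

\begin{theo}
  \label{hilbert}
  One has $\sum_{n\geq0}H_{n+1}\,x^n/n!=\exp(y)$, where the series $y(x)$
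  is defined by
  \begin{equation}
    \label{inversion}
    x=\sum_{m\geq0}\gamma_m\frac{y^{m+1}}{(m+1)!}.
  \end{equation}
\end{theo}
\begin{proof}
  For a list $m=(m_1,\dots,m_r)$, let $C_n(m,2^k)$ be the component of a
  Cauchy algebra on $n$ points whose multidegree is $m$ followed by $k$
  entries $2$. The group $\Sg_k$ permutes the last $k$ rows. Let
  $F(1)^nH_n(m)$ be the Hilbert series of $\bigoplus_kC_n(m,2^k)\langle
  W\rangle$. Clearly $H_1(m)=1$. Also $H_n(\emptyset)=H_n$, because the
  $n$ squares $u_i^2$ do not occur in the relations, and so each
  contributes a factor $\Sym W$.

  Apply (\ref{recursion}), and let $k_0,k_1,k_2$ be the numbers of entries
  $0,1,2$ of $\varepsilon$ among the last $k$ rows. The stabilizer of
  $\varepsilon$ is $\Sg_{k_0}\times\Sg_{k_1}\times\Sg_{k_2}$. Its last two
  factors act trivially on the corresponding summand, as their rows are
  merged. They therefore contribute $F_{k_1}F_{k_2}$. Summing over $k_0$
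  and $k_2$, and writing $k$ for $k_1$, one finds
  \begin{equation*}
    H_n(m)=\sum_{k\geq0}F_k\sum_{B\subset\{1,\dots,r\}}\;
    \sum_{\substack{0\leq\ell_a<m_a\\ a\in B}}
    H_{n-1}\Big((m_c)_{c\notin B},\;k+\sum_{a\in B}\ell_a\Big).
  \end{equation*}

  Iterate this from the empty list, removing the points $p=n,\dots,2$. The
  step $p$ chooses an integer $k(p)$ and creates an entry $d(p)$. Either
  this entry is never put in $B$, and $p$ is called a root, or it is put
  in $B$ at a single step $j<p$, called the parent of $p$, with a choice
  of $0\leq\ell(p)<d(p)$. Thus $H_n$ is the sum of the weights
  $\prod_pF_{k(p)}$ over the increasing forests on $\{2,\dots,n\}$ with
  such labels, where $d(j)$ is the sum of $k(j)$ and of the $\ell(p)$ for
  the children $p$ of $j$.

  Let $\Phi(x,q)$ be the exponential series of the labeled increasing
  trees, with $q$ recording the label $d$ of the root. Put $y=\Phi(x,1)$.
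  The series of forests is $\exp(y)$, and removing the root gives
  \begin{equation*}
    \partial_x\Phi=F(q)\exp\Big(\frac{\Phi-y}{q-1}\Big).
  \end{equation*}
  Put $q=1+t$ and $h=\exp(-(\Phi-y)/t)$. The equation becomes
  $y'h-t\,\partial_xh=F(1+t)$. As $y=F(1)x+\cdots$, one can take $y$ as a
  variable, and then $h-t\,\partial_yh=F(1+t)\,dx/dy$. Therefore
  \begin{equation*}
    h=F(1+t)\sum_{m\geq0}t^m\,\frac{d^{m+1}x}{dy^{m+1}}.
  \end{equation*}
  At $y=0$ one has $h=1$, which gives (\ref{inversion}).
\end{proof}

\subsection{Forests and trees}
\label{forests}

A monomial in the $w_{i,j}$ defines a graph on $I$, possibly with multiple
edges, hence a partition of $I$ into connected components. In the product
of (\ref{three}) or (\ref{four}) by a monomial, all terms have the same
partition and the same number of edges. In particular, either all or none
of them are forests. By Theorem \ref{main}, $\Sl_W(I)$ is thus a direct
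sum over the partitions of $I$, each summand being the tensor product of
the connected parts of its blocks. The \textit{tree part} is the connected
part in its lowest degree $|I|-1$.

\begin{prop}
  \label{treeseries}
  The exponential generating series of the Hilbert series of the tree
  parts is the compositional inverse of
  $\sum_{m\geq0}c_m\,y^{m+1}/(m+1)!$, where $1/F(q)=\sum_mc_mq^m$.
\end{prop}
\begin{proof}
  Let $\Gamma(x)$ be the exponential series of the connected parts. Then
  $\sum_nH_nx^n/n!=\exp\Gamma$, so that $y=\Gamma+\log\Gamma'$ in Theorem
  \ref{hilbert}. The coefficient of $x^n$ has order at least $n-1$ in the
  variables $s$ for $\Gamma$, and at least $n$ for $\log\Gamma'$. So the
  required series is the value at $\lambda=0$ of
  $\lambda\,y(x/\lambda)$, after replacing $s$ by $\lambda s$. As
  $\gamma_m$ is $c_m$ plus terms of degree greater than $m$, the result
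  follows from (\ref{inversion}).
\end{proof}

\section{Hopf operads of compatible brackets}

The forest part of the algebras of slopes is now compared with a family
of operads.

\subsection{The operads $\pois_V$}

Let $V$ be a super vector space. The operad $\pois_V$ is generated by an
even symmetric product $E_{i,j}$ and by antisymmetric brackets
$L^\phi_{i,j}$, linear in $\phi\in V^*$ and of the parity of $\phi$. The
relations are
\begin{gather}
  E_{i,\star}\circ_\star E_{j,k}=E_{k,\star}\circ_\star E_{i,j},\\
  \label{leibniz}
  L^\phi_{i,\star}\circ_\star E_{j,k}
  =E_{j,\star}\circ_\star L^\phi_{i,k}+E_{k,\star}\circ_\star L^\phi_{i,j},\\
  \label{jacobi}
  \sum_{\text{cyclic}}\Big(L^\phi_{i,\star}\circ_\star L^\psi_{j,k}
  +(-1)^{|\phi||\psi|}L^\psi_{i,\star}\circ_\star L^\phi_{j,k}\Big)=0.
\end{gather}
For $V$ of dimension $(1|0)$, $(0|1)$, $(1|1)$ and $(2|0)$, this is
respectively the Poisson operad, $\bess$, $\ram$ and the bi-Hamiltonian
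operad. Let $\lie_V$ be the operad generated by the brackets subject to
(\ref{jacobi}). By (\ref{leibniz}), $\pois_V(I)$ is spanned by products
of Lie monomials.

Let $\Gr_V(I)$ be the free commutative algebra on antisymmetric symbols
$v_{i,j}=-v_{j,i}$, linear in $v\in V$. These algebras form a Hopf
cooperad. The cocomposition
$\Gr_V(I_1\sqcup I_2)\to\Gr_V(I_1\sqcup\{\star\})\otimes\Gr_V(I_2)$ is the
algebra map which sends $v_{i,j}$ to $1\otimes v_{i,j}$ if $i,j\in I_2$,
and otherwise to $v_{i,j}\otimes1$ with any index in $I_2$ replaced by
$\star$. Define a morphism $\rho$ from $\pois_V$ to the graded dual
$\Gr_V^*$ as follows. The linear form $\rho(E_{i,j})$ is the constant
term. The linear form $\rho(L^\phi_{i,j})$ sends $v_{i,j}$ to $\phi(v)$
and vanishes in the other degrees.

All the spaces and maps of this section are obtained by applying $\langle
V\rangle$ or $\langle V^*\rangle$ to $\Sg_k$-modules and equivariant maps
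which do not depend on $V$. These modules are the multilinear parts for
$V=\QQ^k$ even, where each basis vector is used exactly once. So identities
and isomorphisms need only be checked for $V$ even, and even on
multilinear parts.

For $V$ even, $\rho$ is computed by the following rule. Take two operations
with input sets $I_1$ and $I_2$. Their product vanishes on a graph unless
no edge joins $I_1$ to $I_2$, and their bracket $L^\phi$ vanishes unless
exactly one edge does. The value is then the product of the values on the
two induced subgraphs, multiplied in the second case by $\phi(v)$ if the
edge is $v_{i,j}$ with $i\in I_1$. Associativity and (\ref{leibniz}) are
clear from this rule. Relation (\ref{jacobi}) follows by polarization from
the case $\phi=\psi$, in which the three cyclic composites take the values
$\phi(v)\phi(v')$, $0$ and $-\phi(v)\phi(v')$ on $v_{i,j}v'_{j,k}$. So
$\rho$ is well defined.

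\subsection{Algebras of forests and differential forms}

Let $\Ra_V(I)$ be the quotient of $\Gr_V(I)$ by the monomials whose graph
contains a cycle, double edges included, and by the relations
\begin{align}
  \label{rthree}
  \sum_{\sigma\in\Sg\{i,j,k\}}
  v_{\sigma i,\sigma j}\,v'_{\sigma j,\sigma k}&=0,\\
  \label{rfour}
  \sum_{\sigma\in\Sg\{i,j,k,\ell\}}
  v_{\sigma i,\sigma j}\,v'_{\sigma j,\sigma k}\,
  v''_{\sigma k,\sigma\ell}&=0.
\end{align}
It decomposes according to the partitions of $I$ as in \S\ref{forests}.
Let $W$ be the space $V$ with the opposite parity, and let $\bar v\in W$
correspond to $v\in V$.

\begin{prop}
  \label{forms}
  The formula $v_{i,j}\mapsto(\theta_i-\theta_j)\,\bar v_{i,j}$ embeds the
  algebra $\Ra_V(I)$ in $\Lambda(\theta)\otimes\Sl_W(I)$. It identifies
  the tree part of $\Ra_V(I)$ with that of $\Sl_W(I)$, multiplied by a
  fixed element of $\Lambda(\theta)$.
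\end{prop}
\begin{proof}
  The product of the $\theta_i-\theta_j$ over the edges of a graph is zero
  if there is a cycle. For a forest with partition $\pi$, it is
  $\pm\theta_\pi$, where $\theta_\pi\neq0$ only depends on $\pi$. So, in
  the free algebras, the span of the forests with partition $\pi$ is
  mapped bijectively onto $\theta_\pi$ times the similar span for $W$.

  Permuting the vertices of a path by $\sigma$ multiplies its product of
  differences $\theta_i-\theta_j$ by $\sgn(\sigma)$. This bijection
  therefore matches the multiples of (\ref{rthree}) with those of
  (\ref{three}), and the multiples of (\ref{rfour}) with those of
  (\ref{four}). One concludes by Theorem \ref{main} and \S\ref{forests}.
\end{proof}

Taking $\theta_i=dx_i$, one sees that $\Ra_V(I)$ is exactly the algebra
generated by the differential forms
\begin{equation}
  \label{model}
  d\log(x_i-x_j)\;(\bar v_i-\bar v_j).
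\end{equation}

\subsection{Pairing with binary trees}

Let $A$ have $|I|-1$ elements. For a tree $T$ with vertex set $I$ and
edges $\{i_a,j_a\}$ labeled bijectively by $a\in A$, put
$u_T=\prod_au_{a,i_a}u_{a,j_a}$. Let $t$ be a rooted binary tree with
leaves labeled by $I$ and inner vertices labeled by $A$. Say that $T$ is
\textit{compatible} with $t$ if, for each $a$, the edge $a$ of $T$ joins
leaves from the two different branches above the vertex $a$ of $t$. Let
$\lambda_t(u_T)$ be $1$ in this case and $0$ otherwise.

\begin{lemma}
  \label{residues}
  Let $f$ be a linear combination of the $u_T$. Then $\ev(f)=0$ if and
  only if $\lambda_t(f)=0$ for all $t$.
\end{lemma}
\begin{proof}
  This is clear if $|I|=1$, so assume $|I|\geq2$. Let $\partial_{a,i,j}$
  contract the edge $a$ of a tree if this edge is $\{i,j\}$, and send the
  other trees to zero. Every $t$ has a vertex $a$ carrying two leaves $i$
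  and $j$. Then $\lambda_t=\lambda_{t'}\circ\partial_{a,i,j}$, where $t'$ is
  obtained by turning $a$ into a leaf. By induction, it is enough to show
  that $\ev(f)=0$ if and only if all the $\ev(\partial_{a,i,j}f)$ vanish.

  Let $r_{a,i}$ be multiplication by $z_a-x_i$ followed by the
  substitution $x_i=z_a$. One has
  \begin{equation*}
    r_{a,i}\,r_{a,j}\ev(f)=\ev(\partial_{a,i,j}f),
  \end{equation*}
  with $z_a$ as the coordinate of the contracted point. This gives one
  implication.

  For the other, note that $\ev(u_T)$ is a product over $i\in I$ of
  rational functions of $x_i$, which vanish at infinity and have only
  simple poles, located among the $z_a$. Partial fractions in all the
  variables $x_i$ give
  \begin{equation*}
    \ev(f)=\sum_{\alpha:I\to A}
    \frac{\big(\prod_ir_{\alpha(i),i}\big)\ev(f)}
    {\prod_i(z_{\alpha(i)}-x_i)},
  \end{equation*}
  and the operators in each product commute. As $|I|>|A|$, every map
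  $\alpha$ takes some value twice. So every term vanishes if all the
  $r_{a,i}\,r_{a,j}\ev(f)$ do.
\end{proof}

\subsection{The dual algebras of $\pois_V$}

We use the following formula of Gonz\'alez D'Le\'on \cite[Theorem
1.5]{gdl}, which reflects the Koszul property proved in \cite{dk}. For
$V$ even, the exponential generating series of $\lie_V$, graded by the
number of brackets of each type, is the compositional inverse of
\begin{equation}
  \label{lieseries}
  \sum_{m\geq0}(-1)^mh_m(s)\,\frac{y^{m+1}}{(m+1)!},
\end{equation}
where $h_m$ is the complete symmetric function.

\begin{theo}
  \label{duality}
  For every super vector space $V$, the map $\rho$ is an isomorphism from
  $\pois_V(I)$ onto $\Ra_V(I)^*$. Hence $\pois_V$ is a Hopf operad, with
  \begin{equation*}
    \Delta(E)=E\otimes E,\qquad
    \Delta(L^\phi)=E\otimes L^\phi+L^\phi\otimes E,
  \end{equation*}
  and its dual algebras are the algebras $\Ra_V(I)$, generated by the
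  forms (\ref{model}).
\end{theo}
\begin{proof}
  One can assume that $V$ is even. A product of Lie monomials on the
  blocks of a partition $\pi$ vanishes on all graphs except the forests
  with partition $\pi$, and on these its value is a product over the
  blocks. As such products span $\pois_V(I)$, it is enough to show that
  $\rho$ induces an isomorphism from $\lie_V(I)$ to the dual of the tree
  part of $\Ra_V(I)$. These two spaces have the same graded dimension, by
  Propositions \ref{forms} and \ref{treeseries} and formula
  (\ref{lieseries}), since $F(q)=\prod_\alpha(1+s_\alpha q)$.

  Consider the multilinear parts, $V$ having a basis $A$ with $|I|-1$
  elements. Fix an order on $A$. For a tree $T$ with edges oriented from
  $i_a$ to $j_a$, define a sign by
  $\prod_a(\theta_{i_a}-\theta_{j_a})=\epsilon(T)\,\theta_{\{I\}}$. Send
  the monomial of $T$ in $\Gr_V(I)$ to $\epsilon(T)u_T$. By Proposition
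  \ref{forms} and the proof of Theorem \ref{main}, a combination of trees
  is zero in $\Ra_V(I)$ exactly when its image has zero evaluation.

  A multilinear Lie monomial is a binary tree $t$ as above, drawn in the
  plane. The form $\rho(t)$ vanishes on the trees which are not compatible
  with $t$. It takes the value $1$ on a compatible tree $T$ whose edges
  are oriented from left to right. The sign $\epsilon(T)$ is the same for
  all these trees. Indeed, the product of differences attached to a branch
  of $t$ annihilates $\theta_i-\theta_{i'}$ for any two leaves $i,i'$ of
  this branch, so by induction the choice of the ends of the edges does
  not matter. Therefore $\rho(t)$ corresponds to $\pm\lambda_t$.

  By Lemma \ref{residues}, the forms $\rho(t)$ are well defined on the tree
  part of $\Ra_V(I)$ and span its dual. The equality of dimensions gives
  the isomorphism. The image of $\rho$ is then both a suboperad and a
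  family of subcoalgebras of $\Gr_V^*$, and the coproduct of the
  generators is read in arity two.
\end{proof}

For example, $\bess^*(I)$ is isomorphic to the algebra generated by the
ordinary differential forms $(y_i-y_j)\,d\log(x_i-x_j)$ in two sets of
variables $x$ and $y$.

\smallskip

The algebra $\Ra(I)$ of \cite{ram} has antisymmetric generators $a_{i,j}$,
which are even, and $b_{i,j}$, which are odd. Its relations are the
following: the cycles with at most one letter $a$ and the squares
$a_{i,j}^2$ vanish, (\ref{rthree}) holds for $(a,a)$ and $(a,b)$, and
(\ref{rfour}) holds for $(b,a,b)$ and $(b,b,b)$. The next statement is the
isomorphism conjectured there.

\begin{coro}
  The map $\rho:\ram\to\Ra^*$ is an isomorphism of Hopf operads.
\end{coro}
\begin{proof}
  One has to see that $\Ra(I)=\Ra_V(I)$ for $V$ with basis $a,b$. All cycles
  vanish in $\Ra(I)$ by \cite[Lemma 1]{ram}. By reversal of paths,
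  (\ref{rthree}) is trivial for $(b,b)$, and is the same for $(a,b)$ and
  $(b,a)$. By the last assertion of Theorem \ref{main} and the proof of
  Proposition \ref{forms}, permuting $v,v',v''$ only changes (\ref{rfour})
  by a sign modulo (\ref{rthree}). For the same reason, (\ref{rfour})
  follows from (\ref{rthree}) when $a$ occurs twice, as $\bar a$ is odd.
\end{proof}

\section{Logarithmic tensors on moduli spaces}

This section gives a geometric meaning to the recursion
(\ref{recursion}). The induction along forgetful maps is in the spirit of
Keel and Tevelev \cite{kt}, who treated the log canonical ring.

\subsection{Cauchy algebras as spaces of sections}

For $|I|\geq2$, let $X_I$ be the moduli space of stable rational curves
marked by $I\sqcup\{\infty\}$, with boundary divisor $D$. Its open part
consists of the families of distinct points $(x_i)$ of the affine line, up
to affine transformations. After fixing two points at $0$ and $1$, the
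$x_i$ are rational functions on $X_I$.

The following facts are standard, see \cite{knudsen,kt}. The universal
curve is the map $\varpi$ which forgets one more marked point. Let $\omega$
be its relative dualizing sheaf twisted by the marked points. For $m\geq0$,
one has $R^1\varpi_*\omega^m=0$, and $\cV_m=\varpi_*\omega^m$ is a vector
bundle whose formation commutes with base change. The bundle $\cV_1$ is
trivialized by the residues, with basis the forms $u_i=dz/(z-x_i)$. These
forms generate $\omega$, which is ample on the fibers. By the
Castelnuovo-Mumford lemma on the fibers, the monomials of degree $m$ in the
$u_i$ generate $\cV_m$.

\begin{lemma}
  \label{filtration}
  Let $I=I'\sqcup\{p\}$ with $|I'|\geq2$, and consider the universal curve
  $\varpi:X_I\to X_{I'}$. The bundle $\cV_m$ of $X_I$ has a filtration with
  successive quotients $\varpi^*\cV_m,\ \omega^{m-1},\dots,\omega,\ \cO$.
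\end{lemma}
\begin{proof}
  Let $\cF_k\subset\cV_m$ be generated by the monomials of degree at most
  $k$ in $u_p$. The sheaves $\cF_0$ and $\varpi^*\cV_m$ are torsion-free
  quotients of the same trivial bundle, with the same kernel at the generic
  point. So they are isomorphic.

  Let $k\geq1$. The coefficient of $(z-x_p)^{-k}$ defines a surjection
  $\cF_k/\cF_{k-1}\to\omega^{m-k}$. It sends the product of $u_p^k$ with a
  monomial in the other $u_i$ to the value of this monomial at $z=x_p$.
  Locally on $X_I$, the bundle $\omega$ is generated by $dx_p/(x_p-x_i)$ for
  some $i\in I'$, and the functions $\varphi_j=(x_p-x_i)/(x_p-x_j)$ are then
  regular. The identity
  \begin{equation*}
    u_pu_j=\varphi_j\,u_pu_i+(1-\varphi_j)\,u_iu_j
  \end{equation*}
  shows that $\cF_k/\cF_{k-1}$ is locally generated by the single element
  $u_p^ku_i^{m-k}$. So the surjection is an isomorphism.
\end{proof}

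\begin{prop}
  \label{cauchysections}
  The bundle $\bigotimes_{a\in A}\cV_{m_a}$ on $X_I$ has no higher
  cohomology, and its space of sections is $C(I,A)_m$.
\end{prop}
\begin{proof}
  Each element of $U(I,A)_m$ defines a section. Looking at the generic
  point, one sees that $C(I,A)_m$ embeds in the space of sections. If
  $|I|=2$, then $X_I$ is a point and the statement holds. Otherwise, Lemma
  \ref{filtration} gives a filtration whose quotients are
  \begin{equation*}
    \varpi^*\Big(\bigotimes_{c\notin B}\cV_{m_c}\Big)\otimes
    \omega^{\sum_{a\in B}(m_a-\varepsilon_a)},
  \end{equation*}
  for $\varepsilon\leq m$ and $B=\operatorname{supp}\varepsilon$. By the
  projection formula and induction, such a quotient has no higher
  cohomology, and its space of sections is $C(I',A/B)_{m/\varepsilon}$. This
  proves the vanishing, and the dimensions agree by (\ref{recursion}).
\end{proof}

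\subsection{Varieties of slopes}

Let $\cE=\cO\oplus\Omega^1(\log D)$, a bundle of rank $|I|-1$ on $X_I$.

\begin{theo}
  \label{sections}
  The tensor powers of $\Omega^1(\log D)$ have no higher cohomology. For
  every super vector space $W$, there is an isomorphism of algebras
  \begin{equation*}
    \Sl_W(I)\simeq H^0\big(X_I,\Sym(\cE\otimes W)\big).
  \end{equation*}
\end{theo}
\begin{proof}
  Let $\cE'\subset\cV_2$ be the subsheaf generated by $\Ed$. The
  coefficients of the double poles at the points $x_i$ show that
  $\cV_2=\cE'\oplus\bigoplus_i\cO\,u_i^2$.

  Let $\eta$ be the average of the forms $d\log(x_i-x_j)$, and map
  $\Ed\otimes\cO$ to $\cE$ by $u_iu_j\mapsto(1,\,d\log(x_i-x_j)-\eta)$. This
  map is onto. Indeed $X_I$ is covered by charts whose coordinates are
  ratios of differences $x_i-x_j$, and in which $D$ is the union of the
  coordinate hyperplanes \cite{dcp}. At the generic point, its kernel is
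  defined by the equation $\sum c_{ij}\,d\log(x_i-x_j)=0$, with all the $x_i$
  independent, since this equation implies $\sum c_{ij}=0$ by contraction
  with the Euler field. By (\ref{partial}), the same equation defines the
  generic kernel of $\Ed\otimes\cO\to\cE'$. Both quotients are
  torsion-free, so $\cE\simeq\cE'$.

  Thus $\cE^{\otimes k}$ is a direct summand of $\cV_2^{\otimes k}$. By
  Proposition \ref{cauchysections}, it has no higher cohomology and its
  space of sections is $\ev(\Ed^{\otimes k})$. It remains to apply $\langle
  W\rangle$, as in Theorem \ref{main}.
\end{proof}

The next proof is Kempf's collapsing argument \cite{kempf}. It was used by
Berget and Fink \cite{bf} for varieties attached to pairs of linear spaces,
which are closely related to the case of the plane.

\begin{coro}
  For $d\geq1$ and $n\geq2$, the closure in $(\mathbb{P}^d)^{\binom n2}$ of
  the set of families of directions of the lines joining $n$ distinct points
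  of $\mathbb{A}^{d+1}$ is normal and has rational singularities. In
  particular, it is Cohen-Macaulay.
\end{coro}
\begin{proof}
  Finitely many directions always avoid some hyperplane. So this variety is
  covered by open sets isomorphic to $\operatorname{Spec}\Sl_W(I)$, with $W$
  even of dimension $d$. Let $Z$ be the total space of the dual of
  $\cE\otimes W$. It is smooth, and is a subbundle of a trivial bundle on
  $X_I$. Hence the map $Z\to\operatorname{Spec}\Sl_W(I)$ is proper. It is
  birational, because the identity
  \begin{equation*}
    (x_i-x_j)(w_{i,j}-w_{i,k})+(x_j-x_k)(w_{j,k}-w_{i,k})=0
  \end{equation*}
  recovers the point of $X_I$ from generic slopes. By Theorem
  \ref{sections}, $H^0(Z,\cO)=\Sl_W(I)$ and the higher cohomology of
  $\cO_Z$ vanishes. This is the required statement.
\end{proof}

\subsection{Plurigenera and an open question}

The operads of Section 3 were found in the lowest degrees of the algebras of
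slopes. Their dimensions occur again in the highest degree. Let
$\kappa=\det\cE$ be the log canonical bundle.

\begin{coro}
  \label{plurigenera}
  For $n,d\geq1$, the dimension of $H^0(\Mbar_{0,n+2},\kappa^d)$ is the
  dimension in arity $n$ of the operad of $d$ compatible even Poisson
  brackets.
\end{coro}
\begin{proof}
  Take $W$ odd of dimension $d$. By Theorem \ref{sections}, the first number
  is the coefficient of $(s_1\cdots s_d)^n$ in $H_{n+1}$. In the proof of
  Theorem \ref{hilbert}, this coefficient comes from the forests with
  $k(p)=d$ for all $p$. So it is given by the same computation with
  $F(q)=q^d$. Then (\ref{inversion}) is the series (\ref{lieseries}) at
  $s_1=\dots=s_d=1$. By Theorem \ref{duality}, the exponential of its inverse
  gives the dimensions of $\pois_V$ for $V=\QQ^d$.
\end{proof}

A link between the series (\ref{lieseries}) and Weil-Petersson volumes had
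been observed in \cite{gdl2}.

For $d=2$, the dimension of the operad is $(n+1)^{n-1}$, see \cite{bdk}. So
the dimension of $H^0(X_I,\kappa^2)$ is the number of trees with vertex set
$I$. Each tree defines a section of $\kappa$, the product of the forms
$d\log(x_i-x_j)$ over its edges. We have not been able to answer the
following.

\begin{question}
  Do the squares of these sections form a basis of $H^0(X_I,\kappa^2)$?
\end{question}

This is equivalent to the linear independence of the products, indexed by
trees, of the forms $d(x_i-x_j)/(x_i-x_j)^2$ considered in \cite{bessel}.

\begin{thebibliography}{99}

\bibitem{arnold}
V.~I. Arnold.
\newblock The cohomology ring of the group of dyed braids.
\newblock {\em Mat. Zametki}, 5:227--231, 1969.

\bibitem{agkt}
J.-C. Aval, S.~Giraudo, T.~Karaboghossian, and A.~Tanasa.
\newblock Operads on graphs: extending the pre-{L}ie operad and general
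  construction.
\newblock arXiv:1912.06563.

\bibitem{bl}
N.~Bergeron and J.-L. Loday.
\newblock The symmetric operation in a free pre-{L}ie algebra is magmatic.
\newblock arXiv:1004.1204.

\bibitem{bf}
A.~Berget and A.~Fink.
\newblock The external activity complex of a pair of matroids.
\newblock Preprint, 2024.

\bibitem{bdk}
M.~Bershtein, V.~Dotsenko, and A.~Khoroshkin.
\newblock Quadratic algebras related to the bi-{H}amiltonian operad.
\newblock arXiv:math/0607289.

\bibitem{bessel}
F.~Chapoton.
\newblock A {H}opf operad of forests of binary trees and related
  finite-dimensional algebras.
\newblock arXiv:math/0209038.

\bibitem{ram}
F.~Chapoton.
\newblock On a {H}opf operad containing the {P}oisson operad.
\newblock {\em Algebr. Geom. Topol.}, 3:1257--1273, 2003.

\bibitem{dcp}
C.~De~Concini and C.~Procesi.
\newblock Wonderful models of subspace arrangements.
\newblock {\em Selecta Math. (N.S.)}, 1:459--494, 1995.

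\bibitem{dk}
V.~Dotsenko and A.~Khoroshkin.
\newblock Gr\"obner bases for operads.
\newblock {\em Duke Math. J.}, 153:363--396, 2010.

\bibitem{enkosky}
T.~Enkosky.
\newblock Counting points of slope varieties over finite fields.
\newblock arXiv:1010.1930.

\bibitem{eur}
C.~Eur.
\newblock Cohomologies of tautological bundles of matroids.
\newblock arXiv:2307.04813.

\bibitem{efl}
C.~Eur, A.~Fink, and M.~Larson.
\newblock Vanishing theorems for combinatorial geometries.
\newblock arXiv:2510.05207.

\bibitem{gdl}
R.~S. Gonz\'alez D'Le\'on.
\newblock On the free {L}ie algebra with multiple brackets.
\newblock arXiv:1408.5415.

\bibitem{gdl2}
R.~S. Gonz\'alez D'Le\'on.
\newblock A family of symmetric functions associated with {S}tirling
  permutations.
\newblock {\em J. Comb.}, 10, 2019.

\bibitem{kmz}
R.~Kaufmann, Yu. Manin, and D.~Zagier.
\newblock Higher {W}eil-{P}etersson volumes of moduli spaces of stable
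  $n$-pointed curves.
\newblock {\em Comm. Math. Phys.}, 181:763--787, 1996.

\bibitem{kt}
S.~Keel and J.~Tevelev.
\newblock Equations for $\Mbar_{0,n}$.
\newblock {\em Internat. J. Math.}, 20:1159--1184, 2009.

\bibitem{kempf}
G.~R. Kempf.
\newblock On the collapsing of homogeneous bundles.
\newblock {\em Invent. Math.}, 37:229--239, 1976.

\bibitem{knudsen}
F.~F. Knudsen.
\newblock The projectivity of the moduli space of stable curves, {II}.
\newblock {\em Math. Scand.}, 52:161--199, 1983.

\bibitem{kvy}
J.~Koefler, E.~Ventura, and H.~Yu.
\newblock From {MHV} gravity amplitudes and {H}odges map to pentad varieties.
\newblock arXiv:2611.00864.

\bibitem{liu}
R.~Liu.
\newblock Vanishing theorems on wonderful varieties.
\newblock arXiv:2511.00696.

\bibitem{martin}
J.~L. Martin.
\newblock The slopes determined by $n$ points in the plane.
\newblock {\em Duke Math. J.}, 131:119--165, 2006.

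\bibitem{sinha}
D.~P. Sinha.
\newblock Manifold-theoretic compactifications of configuration spaces.
\newblock {\em Selecta Math. (N.S.)}, 10:391--428, 2004.

\end{thebibliography}
\end{document}
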